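# Weak colouring numbers and treewidth, without induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grohe, Kreutzer, Rabinovich, Siebertz and Stavropoulos proved that the largest weak $r$-colouring number of a graph of treewidth $k$ is $\binom{r+k}{k}$. We give a short, self-contained proof. The upper bound comes from an injection of the weakly reachable vertices into the monotone sequences of length $r$ over $\{0,\dots,k\}$. The lower bound comes from listing monotone sequences in dictionary order. We also give a pigeonhole proof of the same authors' theorem on neighbourhood covers, which uses no graphs of high girth.

## 1. Introduction

Let $G$ be a finite graph with a linear order on its vertices. Write $G_{\ge w}$ for the subgraph induced by the vertices $x\ge w$. A vertex $w\le v$ is *weakly $r$-reachable* from $v$ if $G_{\ge w}$ contains a $v$–$w$ path of length at most $r$. Let $W_r(v)$ be the set of these vertices, including $v$. The *weak $r$-colouring number* $\operatorname{wcol}_r(G)$, introduced by Kierstead and Yang [9], is the minimum over all orders of $\max_v|W_r(v)|$.

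The central result of [1] is the following.

**Theorem 1** ([1, Theorems 4.2 and 4.3]). *Let $k,r\ge1$.*

*(a) Every graph $G$ of treewidth at most $k$ satisfies $\operatorname{wcol}_r(G)\le\binom{r+k}{k}$.*

*(b) There is a graph $G$ of treewidth $k$ with $\operatorname{wcol}_s(G)=\binom{s+k}{k}$ for all $s\le r$.*

### Previous proofs

The proof of (a) in [1] takes a smooth tree decomposition and turns its bags into cliques. It shows that witnessing paths can be taken to be decreasing, and reroutes them through the least neighbour of $v$. It then splits the graph in two and applies a double induction with Pascal's rule. This argument underlies the versions in [2] and [3]. Its shortest presentation that I know is by Dvořák, Pekárek, Ueckerdt and Yuditsky [4]. That presentation treats only decreasing paths and bounded pathwidth, and still needs the added edges, the rerouting, the splitting and the induction.

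The graphs for (b) are built in [1] by a double recursion, restated compactly in [6]. Joret and Micek [5] use a related layer-by-layer induction for simple treewidth. In [4], the construction is separated into building an ordered graph recursively and unfolding it along a highly branching tree.

### What is new

The main contribution is the proof of (a). All the steps listed above are replaced by one observation, Lemma 2: a weakly reachable vertex is determined by the sizes of $r$ nested sets. This holds in every ordered graph. Treewidth is used only to see that the sets lie in a single bag.

For (b), we keep the idea from [1, 4] that a highly branching tree forces an increasing branch. An explicit colouring of the levels replaces the recursion, and one vertex handles all radii $s\le r$ at once.

Sections 2 and 3 contain the whole proof of Theorem 1 and use only the definition of treewidth. Section 4 derives a stronger form of (a) from the same lemma. Section 5 is independent of the rest and simplifies the covering theorem of [1].

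Recall that a *tree decomposition* of $G$ assigns a bag $X_t\subseteq V(G)$ to each node $t$ of a tree. Every edge must lie in a bag, and for each vertex, the nodes whose bags contain it must form a nonempty subtree. The graph has *treewidth at most $k$* if this can be done with bags of size at most $k+1$.

## 2. The upper bound

Fix an ordered graph $G$ and a vertex $v$. For $w\le v$ and $i\ge1$, define

$$
S_i(w)=\{\,x<w:\ \text{some $v$–$x$ path of length at most $i$ has all its vertices except $x$ in } G_{\ge w}\,\}.
$$

These are the vertices at which a path from $v$ can first drop below $w$, within $i$ steps. Clearly $S_1(w)\subseteq S_2(w)\subseteq\cdots$.

**Lemma 2.** *The map $w\mapsto\bigl(|S_1(w)|,\dots,|S_r(w)|\bigr)$ is injective on $W_r(v)$.*

*Proof.* Let $u<w$ belong to $W_r(v)$, and put $I=\{x:u\le x<w\}$. Take a shortest path from $v$ to $I$ in $G_{\ge u}$. Let $i$ be its length and $x$ its last vertex. Then $1\le i\le r$, because $v\notin I$ and $u\in I\cap W_r(v)$.

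A path witnessing $y\in S_i(u)$ takes at most $i-1$ steps inside $G_{\ge u}$, so it avoids $I$. It therefore also witnesses $y\in S_i(w)$. Thus $S_i(u)\subseteq S_i(w)$.

Our shortest path witnesses $x\in S_i(w)$, whereas $x\notin S_i(u)$ because $x\ge u$. Hence $|S_i(u)|<|S_i(w)|$. ∎

**Proof of Theorem 1(a).** The argument works for every $k\ge 0$. Root a tree decomposition with bags of size at most $k+1$. Let $t_x$ be the node nearest the root whose bag contains $x$. Order the vertices by increasing depth of $t_x$, breaking ties arbitrarily.

Fix $v$ and $w\in W_r(v)$. We check the standard separation property

$$
S_r(w)\subseteq X_{t_w}\setminus\{w\}.
$$

Let $C$ be the component of $G_{\ge w}$ containing $v$ and $w$. The nodes whose bags meet $C$ form a subtree. Its top node is $t_w$, since $w$ is the least vertex of $C$. Any $x\in S_r(w)$ has a neighbour in $C$, so it lies in the bag of $t_w$ or of a descendant of $t_w$. As $x<w$, the node $t_x$ is no deeper than $t_w$. So the subtree of bags containing $x$ passes through $t_w$, as required.

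Consequently,

$$
0\le|S_1(w)|\le\dots\le|S_r(w)|\le k .
$$

There are $\binom{r+k}{k}$ such integer sequences, so Lemma 2 gives $|W_r(v)|\le\binom{r+k}{k}$. ∎

## 3. The lower bound

**Proof of Theorem 1(b).** A *word* is a non-increasing sequence of at most $r$ letters from $\{1,\dots,k\}$, possibly empty. For $s\le r$, padding with zeros shows that $\binom{s+k}{k}$ words have length at most $s$. List all $m=\binom{r+k}{k}$ words in dictionary order, with each word preceding its extensions. If $pc$ is a word with last letter $c$, then

$$
\text{every word strictly between $p$ and $pc$ ends in a letter smaller than $c$.}\tag{$*$}
$$

Indeed, such a word begins with $pc'$ for some $c'<c$, and its letters do not increase.

*The graph.* Let $T$ be the complete $m$-ary rooted tree with $m$ levels. Label the levels with the words in dictionary order, from the leaves up to the root. Colour each non-leaf node with the last letter of its label. Define $G$ on $V(T)$ by **joining every node to its nearest proper ancestor of each colour**, whenever that ancestor exists. In particular, every non-root node is adjacent to its parent.

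Let $X_t$ consist of $t$ and these at most $k$ ancestors. Every edge lies in a bag, and every member of $X_t\setminus\{t\}$ also lies in the bag of the parent of $t$. So the bags form a tree decomposition, and $G$ has treewidth at most $k$.

*The bound.* The case $s=0$ is trivial, so let $1\le s\le r$ and take any order of $V(G)$. If some non-leaf node $t$ is larger than all its $m$ children, then $|W_s(t)|>m\ge\binom{s+k}{k}$.

Otherwise, start at the root and keep moving to a larger child until reaching a leaf $v$. Name the nodes of this branch by their labels. Then $v$ is the empty word, and later words are smaller vertices. By $(*)$, the nearest proper ancestor of $p$ with colour $c$ is $pc$, whenever $pc$ is a word. Hence the prefixes of any word $x$ form a path from $v$ to $x$. This path has length $|x|$, and $x$ is its least vertex. So $W_s(v)$ contains all $\binom{s+k}{k}$ words of length at most $s$.

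Thus $\operatorname{wcol}_s(G)\ge\binom{s+k}{k}$, and (a) gives equality. Finally, $\operatorname{wcol}_1(G)=k+1$, so by (a) the treewidth cannot be less than $k$. ∎

**Example.** For $k=r=2$, the increasing branch is shown below, from leaf to root. Each of the six possible sequences of Lemma 2, computed in the subgraph induced by the branch, occurs once.

| word $w$ | empty | 1 | 11 | 2 | 21 | 22 |
|---|---|---|---|---|---|---|
| colour | none | 1 | 1 | 2 | 1 | 2 |
| sizes of $S_1(w),S_2(w)$ | 2, 2 | 1, 2 | 1, 1 | 0, 2 | 0, 1 | 0, 0 |

## 4. A stronger upper bound

Lemma 2 involves only short paths, so treewidth can be replaced by a local parameter. A vertex $x\le z$ is *strongly $j$-reachable* from $z$ if some $z$–$x$ path of length at most $j$ has all its inner vertices larger than $z$. Let $R_j(z)$ be the set of these vertices, including $z$. The *strong colouring number* $\operatorname{col}_j(G)$ is the minimum over all orders of $\max_z|R_j(z)|$.

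**Corollary 3.** *Suppose that an order satisfies $|R_{2r-1}(z)|\le k+1$ for every $z$. Then $|W_r(v)|\le\binom{r+k}{k}$ for every $v$. In particular, every nonempty graph satisfies*

$$
\operatorname{wcol}_r(G)\le\binom{r+\operatorname{col}_{2r-1}(G)-1}{r}.
$$

*Proof.* By Lemma 2, it suffices to show that $|S_r(w)|\le k$ for all $v$ and all $w\le v$. Assume $S_r(w)$ is nonempty, and choose a witnessing path $P_x$ for each $x\in S_r(w)$. Let $z$ be the least vertex on any of the paths $P_x-x$. Then $z\ge w$.

For each $x$, walk from $z$ back to $v$ along a chosen path, in at most $r-1$ steps, and then follow $P_x$. Every vertex of this walk except $x$ is at least $z$. So the walk contains a path witnessing $x\in R_{2r-1}(z)\setminus\{z\}$. Hence $|S_r(w)|\le k$. ∎

The estimate on $|S_r(w)|$ is essentially the comparison of separation-width with strong colouring numbers due to Drabik, Dumas, Mählmann, Przybyszewski and Toruńczyk [7, Lemma 1.5]. I have not seen the resulting binomial inequality stated elsewhere. Corollary 3 includes the form of Theorem 1(a) used in [2], which applies to every order of elimination width at most $k$.

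## 5. Neighbourhood covers

An *$\ell$-neighbourhood cover* of $G$ is a family of connected subgraphs, called *clusters*, such that every ball of radius $\ell$ in $G$ lies in some cluster. Its *radius* is the largest radius of a cluster. Its *degree* is the largest number of clusters containing one vertex.

A class $\mathcal C$ *admits sparse neighbourhood covers* if for every $\ell$ there is an integer $\rho$ with the following property. For every $\varepsilon>0$, every sufficiently large $G\in\mathcal C$ has an $\ell$-neighbourhood cover of radius at most $\rho$ and degree at most $|V(G)|^\varepsilon$.

Grohe, Kreutzer and Siebertz [8] proved that nowhere dense classes admit such covers. The contribution of [1] is the converse for *monotone*, that is, subgraph-closed, classes. See [11] for a related characterisation.

**Theorem 4** ([1, Theorem 6.5]). *A monotone somewhere dense class does not admit sparse neighbourhood covers.*

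Like the proof in [1], we start from the standard description of these classes [10]. A monotone class $\mathcal C$ is somewhere dense if and only if, for some $\ell\ge1$, every graph has a subdivision in $\mathcal C$ in which each edge becomes a path of length at most $\ell$.

The proof in [1] then uses the dense high-girth graphs of Lazebnik, Ustimenko and Woldar, a lower bound for covers of such graphs, and a projection lemma. We need only Hamming graphs and the pigeonhole principle.

*Proof.* Take $\ell$ as above, and suppose that $\rho$ has the stated property for this $\ell$. Put $d=2\rho+1$. Let $H$ be the graph on $\{1,\dots,q\}^d$ in which two points are adjacent when they differ in exactly one coordinate. Let $G\in\mathcal C$ be a subdivision of $H$ with paths of length at most $\ell$. Then $q^d\le|V(G)|\le\ell q^{2d}$.

Consider an $\ell$-neighbourhood cover of $G$ of radius at most $\rho$. In each cluster $X$ that meets $V(H)$, fix a point $z_X\in V(H)$. For each $v\in V(H)$, choose a cluster $X(v)$ containing the ball of radius $\ell$ around $v$. The points $v$ and $z_{X(v)}$ are at distance at most $2\rho<d$ in $G$, and hence in $H$. So they agree in some coordinate $i(v)$.

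Some coordinate $i$ is chosen by at least $q^d/d$ points. Partition $V(H)$ into $q^{d-1}$ lines by fixing all coordinates other than $i$. Some line $L$ then contains at least $q/d$ points $v$ with $i(v)=i$.

These points have distinct $i$-th coordinates. Hence so do the corresponding points $z_{X(v)}$, and the clusters $X(v)$ are distinct. Each of these clusters contains $L$, because $L$ is a clique of $H$. So the cover has degree at least $q/d$.

For $\varepsilon=1/(4d)$ and large $q$, we have $q/d>\ell^{\varepsilon}\sqrt q\ge|V(G)|^\varepsilon$, a contradiction. ∎
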